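\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill~\rule{0.5em}{0.5em}\medskip}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}
\title{Long Constant Blocks and the Longest Antipalindromic Subsequences of Circular Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $n/2$ zeros and $n/2$ ones around a circle, cut the circle anywhere, and look for a long subsequence whose reversal equals its complement. In 1999, Lyngs{\o} and Pedersen conjectured that length $2n/3$ can always be reached, while averaging gives $n/2$. We disprove the conjecture and find the right constant, which is $2-\sqrt2=0.5857\ldots$ Every such circular word has an antipalindromic subsequence of length at least $(2-\sqrt2)n$, and some have none longer than $(2-\sqrt2+o(1))n$.

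We further obtain the sharp constant for every proportion of ones, both for antipalindromes and for palindromes. This also disproves the palindromic conjecture of M\"ullner and Ryzhikov.

Long constant blocks govern both bounds. In the extremal words, the rarer letter has exactly the frequency at which aligning a long block with letters stops being profitable. The lower bound comes from comparing an arbitrary word with words made of long blocks.
\end{abstract}

\section{Introduction}
Let $w$ be a binary word of length $n$ whose letters are written around a circle. A subsequence of this {\it circular word} is a subsequence of one of its $n$ rotations. A word $z_1\ldots z_m$ is a {\it palindrome} if $z_i=z_{m+1-i}$ for all $i$, and an {\it antipalindrome} if $z_i\ne z_{m+1-i}$ for all $i$. Throughout, $LP(w)$ and $LA(w)$ are the largest lengths of a palindromic and of an antipalindromic subsequence of the circular word $w$.

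Such a subsequence can be viewed as a way of folding the circle flat and aligning its two strands. It is therefore a common subsequence of one strand and of the reversed, and possibly complemented, other strand. We write $|LCS(x,y)|$ for the length of a longest common subsequence of two words $x$ and $y$.

The quantity $LA$ comes from Computational Biology. Lyngs{\o} and Pedersen \cite{LP} met it when analyzing a folding algorithm for the two-dimensional HP model of proteins. They conjectured that, up to rounding,
\begin{equation}\label{conj}
LA(w)\ge \frac{2n}{3}
\end{equation}
whenever $w$ has as many zeros as ones. The bound $n/2$ is easy. If $w$ has $n_0$ zeros and $n_1$ ones, then one of the $n$ reflections of the circle sends at least $2n_0n_1/n$ positions to positions carrying the other letter, and these positions form an antipalindrome.

M\"ullner and Ryzhikov \cite{MR} proposed the companion conjecture that $LP(w)\ge 2n/3$ for binary circular words. They also constructed words showing that $2/3$ could not be increased in either statement. As far as we know, both constants have since remained between $1/2$ and $2/3$, with neither end excluded.

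Related questions arise for deletion codes. Bukh, Guruswami and H{\aa}stad \cite{BGH} built families of binary words in which a common subsequence of two members uses up nearly $2+\sqrt2$ letters, or more, per aligned pair. In the opposite direction, Guruswami, He and Li \cite{GHL} showed that a sufficiently large family of binary words of length $n$ contains two with a common subsequence of length $(1/2+\delta)n$, for a small absolute $\delta>0$. They select two words with similar statistics from the family. No such selection is available when a single word is folded onto itself.

Our starting point is the work of Amsalu, Houdr\'e and Matzinger \cite{AHM} on a long constant block inserted into a random word. They decide whether the block is aligned with letters or with gaps by weighing the pairs it would gain against the value of the letters it would consume. We carry this accounting over to arbitrary words.

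Our main results (Theorem~\ref{anti} and Theorem~\ref{pal}) show that both conjectures are false, and that in both cases the right constant is $2-\sqrt2$. To illustrate the quantities involved, take $w=00011011$. The bold letters in the rotations
$${\bf 00011}0{\bf 1}1\qquad\mbox{and}\qquad {\bf 0110110}0$$
form an antipalindrome of length six and a palindrome of length seven. Here both lengths exceed $2n/3$. Our counterexamples are much longer, and have structure on many scales.

The paper is organized as follows. Section~\ref{ideas} describes the ideas informally, and Section~\ref{statements} states the results. Section~\ref{examples} gives numerical values and a worked example. The proofs, which use no outside result, are in Section~\ref{proofs} (Subsection~\ref{lower} for the lower bounds and Subsection~\ref{upper} for the upper bounds).

\section{Main Ideas}\label{ideas}
This section is only a guide, and the proofs do not depend on it. Imagine that an alignment of two words $x$ and $y$ earns one unit per aligned pair. It pays a price $a$ for each letter of $x$, and a price $b$ for each letter of $y$, which it uses or skips. A folding uses up $n$ letters in all. So if no alignment of the two strands makes a profit at prices $a=b=\rho$, the subsequence obtained has length at most $2\rho n$.

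\paragraph{I) When is a long block worth aligning?}
Let $y$ contain a long block of the letter $c$, facing a finely mixed part of $x$ in which $c$ has frequency $\theta$. Each aligned letter of the block consumes $1/\theta$ letters of $x$. The block should thus be aligned with letters if $\theta>a$, and with gaps if $\theta<a$. With $\theta=1/k$, and $a$ equal to half the Chv\'atal--Sankoff constant, this is the dichotomy of \cite{AHM} for $k$ equiprobable letters. As observed there, a binary block of length $\ell$ gives $\ell$ pairs for a total of $3\ell$ letters. This is the ratio appearing in \eqref{conj}.

\paragraph{II) Putting the rarer letter at the break-even frequency.}
Divide $x$ into very long zones. In half of them the zeros have frequency $a$, and in the others the ones have frequency $a$. A block of the locally rarer letter now earns nothing, while a block of the other letter earns $1-a/(1-a)$ per letter. If $y$ consists of long blocks, but is balanced on the scale of a zone, no profit is left once
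$$b=\frac12\left(1-\frac a{1-a}\right),\qquad\mbox{that is,}\qquad (1-a)(1-b)=\frac12 .$$
For $a=b$ this gives $2a=2-\sqrt2$. We need $x$ to have shorter blocks, but longer zones, than $y$. This nesting of scales, and the resulting constant, are those of the ``dirty'' words of \cite{BGH}. We adapt these words to arbitrary frequencies and place many of them around the circle. Words of widely different scales were already concatenated in \cite{MR}.

\paragraph{III) Why no word does worse.}
This is the main new step. Give a word the score
$$\max\left\{|z|-\frac h2\,(\mbox{number of changes of letter in }z)\right\},$$
the maximum being over its subsequences $z$. The parameter $h$ favors subsequences made of long constant blocks. Given two words $u$ and $v$, let $\psi(i,j)$ be the score of the spliced word
$$\ldots v_{j-1}v_j\,u_{i+1}u_{i+2}\ldots$$
Inserting a letter never lowers the score. Call a pair $(i,j)$ with $u_i=v_j$ good if inserting this letter between $v_{j-1}$ and $u_{i+1}$ raises the score. By monotonicity, good pairs with the same score form a common subsequence.

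Suppose that $u$ and $v$ score $1-g$ and $1-f$ per letter. Per unit area of the $(i,j)$-plane, all these common subsequences together cost at most $a(1-f)+b(1-g)$. For two letters, the pairs of equal letters which are not good have density essentially $fg$, whatever the words are. So if no profit is possible, the density of pairs of equal letters is at most
$$a(1-f)+b(1-g)+fg=a+b-ab+(g-a)(f-b).$$
It remains to choose $h$ so that $g=a$.

\section{Statements of Results}\label{statements}
A {\it factor} of a word is a contiguous subword, and a {\it constant block} is a factor using one letter only. We write $N_c(x)$ for the number of letters $c$ in $x$. For $0\le p\le1$, let
$$\alpha(p):=2\left(1-\sqrt{p^2+(1-p)^2}\right)$$
and
$$\beta(p):=\begin{cases}2\left(1-\sqrt{2p(1-p)}\right)&\mbox{if }1/3\le p\le 2/3,\\[2pt]
\max(p,1-p)&\mbox{otherwise.}\end{cases}$$
Then $\alpha(1/2)=\beta(1/2)=2-\sqrt2$, and this is the minimum of $\beta$.

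{\bf Let $\mathcal W(n,p)$ be the set of binary circular words of length $n$ with exactly $pn$ ones}, where $pn$ is an integer. Our result for antipalindromes is the following.

\begin{theorem}\label{anti}
There is an absolute constant $C$ such that, for all $n\ge3$ and all $p\in\{0,1/n,\ldots,1\}$,
$$\alpha(p)\,n\ \le\ \min_{w\in\mathcal W(n,p)}LA(w)\ \le\ \alpha(p)\,n+Cn\,\frac{\ln\ln n}{\ln n}.$$
\end{theorem}

In particular, \eqref{conj} fails for every sufficiently large even $n$. It becomes true for every even $n$ once $2/3$ is replaced by $2-\sqrt2$. The result for palindromes is similar.

\begin{theorem}\label{pal}
There is an absolute constant $C$ such that, for all $n\ge3$ and all $p\in\{0,1/n,\ldots,1\}$,
$$\beta(p)\,n-1\ \le\ \min_{w\in\mathcal W(n,p)}LP(w)\ \le\ \beta(p)\,n+Cn\,\frac{\ln\ln n}{\ln n}.$$
Hence the minimum of $LP(w)$ over all binary circular words of length $n$ is $(2-\sqrt2+o(1))n$.
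\end{theorem}

Both lower bounds follow from one inequality, for which another definition is needed. Let $u=(u_i)_{i\in\Z}$ and $v=(v_j)_{j\in\Z}$ be periodic binary sequences.

{\bf Call the prices $a,b\ge0$ admissible if the profit of an alignment is bounded.} More precisely, we require a constant $C_0\ge 0$ such that
\begin{equation}\label{admissible}
|LCS(x,y)|\le a|x|+b|y|+C_0
\end{equation}
for all finite factors $x$ of $u$ and $y$ of $v$.

\begin{theorem}\label{prices}
Let the letter $c\in\{0,1\}$ have frequency $p_c$ in $u$ and $q_c$ in $v$. If $a,b$ are admissible and $a\le\min(p_0,p_1)$, then
$$(1-a)(1-b)\le p_0q_1+p_1q_0 .$$
\end{theorem}

No relation between $u$ and $v$ is assumed here. Their blocks may live on different scales, on the same scale, or on many scales at once.

\section{Examples and the Nature of the Extremal Words}\label{examples}
The first table compares the sharp constants with the elementary ones. The latter come from averaging over reflections for antipalindromes, and from keeping the more frequent letter for palindromes. The entries are rounded values of the formulas.
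$$
\begin{array}{c|c|c|c|c|c|c}
p&0.1&0.2&0.3&1/3&0.4&0.5\\\hline
2p(1-p)&0.180&0.320&0.420&0.444&0.480&0.500\\
\alpha(p)&0.189&0.351&0.477&0.509&0.558&0.586\\\hline
\max(p,1-p)&0.900&0.800&0.700&0.667&0.600&0.500\\
\beta(p)&0.900&0.800&0.700&0.667&0.614&0.586
\end{array}
$$
For palindromes there is a transition. When one letter fills at least two thirds of the circle, a constant subsequence is asymptotically all that can be guaranteed. Otherwise one can always do better.

Let us next illustrate Part III of Section~\ref{ideas}. Take both $u$ and $v$ to be periodic repetitions of $000111$, and take $h=2$. In the table below, each good pair carries its level, as defined in Subsection~\ref{lower}. The other pairs of equal letters are marked with a cross.
$$
\begin{array}{c|cccccc}
&u_1&u_2&u_3&u_4&u_5&u_6\\\hline
v_6& & & &1&0&-1\\
v_5& & & &0&-1&\times\\
v_4& & & &-1&\times&\times\\
v_3&1&0&-1& & & \\
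v_2&0&-1&\times& & & \\
v_1&-1&\times&\times& & &
\end{array}
$$
The levels $-1$, $0$ and $1$ give the common subsequences $000111$, $0011$ and $01$.

The extremal words consist of $K$ pieces and use $2K$ different scales. By \eqref{final} below, they violate \eqref{conj} for all even $n\ge 700^{1402}$. We have not tried to optimize this number. We do not know the length of the shortest counterexample, or the true order of the error terms in Theorems~\ref{anti} and~\ref{pal}. Our lower bound also relies on having two letters (in Lemma~\ref{bad}), and the sharp constants for larger alphabets are not determined here.

\section{The Proofs}\label{proofs}

\subsection{Proofs For the Lower Bounds}\label{lower}
We first prove Theorem~\ref{prices}. Lemmas~\ref{increments} and~\ref{chain} sort the good pairs into common subsequences. Lemma~\ref{cost} bounds the number of good pairs in terms of the prices, and Lemma~\ref{bad} counts the remaining pairs. Lemma~\ref{tuning} allows us to choose $h$.

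Let $u$ and $v$ have periods $M$ and $N$, and fix an integer $h\ge0$. Define two maps of $\{0,\ldots,h\}$ into itself by
$$T_0(z):=\max(z-1,0),\qquad T_1(z):=\min(z+1,h).$$
They drive a walk confined between two barriers. This walk is familiar as a queue with a finite buffer, and as the carrier of the box--ball system \cite{TM}. Any composition of these maps is non-decreasing, and so has a fixed point. Composing over one period, we obtain an $M$-periodic sequence $(X_i)_{i\in\Z}$ and an $N$-periodic sequence $(Y_j)_{j\in\Z}$ such that
$$X_{i-1}=T_{u_i}(X_i),\qquad Y_j=T_{v_j}(Y_{j-1}).$$
Note that $X$ reads $u$ backwards, while $Y$ reads $v$ forwards. We use the following notation.

\begin{itemize}
\item The index $i$ is a {\it rise} of $X$ if $X_{i-1}=X_i+1$, and $j$ is a rise of $Y$ if $Y_j=Y_{j-1}+1$. The numbers of rises of $X$ and of $Y$ in one period are $G$ and $F$ respectively.
\item Let $R(0)=0$, and let $R(i)-R(i-1)$ be $0$ if $i$ is a rise of $X$, and $1$ otherwise. Define $S(j)$ in the same way from the rises of $Y$.
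\item With $z^+=\max(z,0)$, let
$$\psi(i,j):=S(j)-R(i)+(X_i+Y_j-h)^+ .$$
\item Let $\chi_0(z):={\bf 1}_{\{z\le h\}}$ and $\chi_1(z):={\bf 1}_{\{z\ge h\}}$.
\end{itemize}
The function $\psi$ takes integer values and satisfies
\begin{equation}\label{period}
\psi(i,j+N)=\psi(i,j)+(N-F),\qquad \psi(i+M,j)=\psi(i,j)-(M-G).
\end{equation}

\begin{lemma}\label{increments}
For all $i,j$, with $z:=X_i+Y_{j-1}$,
$$\psi(i,j)-\psi(i,j-1)=\chi_{v_j}(z),\qquad \psi(i-1,j-1)-\psi(i,j-1)=\chi_{u_i}(z).$$
In particular, $\psi$ is non-increasing in $i$ and non-decreasing in $j$.
\end{lemma}
\begin{proof}
Consider the first difference. If $v_j=1$ and $Y_{j-1}<h$, it equals
$$(z+1-h)^+-(z-h)^+=\chi_1(z).$$
If $v_j=0$ and $Y_{j-1}>0$, it equals
$$1+(z-1-h)^+-(z-h)^+=\chi_0(z).$$
Otherwise $Y_j=Y_{j-1}$, and the difference is $1$. In that case, either $v_j=1$ and $z\ge Y_{j-1}=h$, or $v_j=0$ and $z=X_i\le h$. So $\chi_{v_j}(z)=1$ as well.

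The second difference is
$$R(i)-R(i-1)+(X_{i-1}+Y_{j-1}-h)^+-(z-h)^+,$$
and the same three cases apply to the step from $X_i$ to $X_{i-1}$.
\end{proof}

{\bf Call $(i,j)$ a match if $u_i=v_j$.} A match with common letter $c$ is {\it good} if $\chi_c(X_i+Y_{j-1})=1$, and {\it bad} otherwise. The {\it level} of a good match $(i,j)$ is $\psi(i,j-1)$. By Lemma~\ref{increments}, a good match of level $k$ satisfies
\begin{equation}\label{corner}
\psi(i,j-1)=k,\qquad \psi(i,j)=\psi(i-1,j-1)=k+1.
\end{equation}

\begin{lemma}\label{chain}
If $(i,j)$ and $(i',j')$ are distinct good matches of the same level, then $(i-i')(j-j')>0$.
\end{lemma}
\begin{proof}
If not, we may assume that $i'\le i$ and $j'\ge j$, with at least one inequality strict. Let $k$ be the common level. If $i'<i$, monotonicity and \eqref{corner} give $\psi(i',j'-1)\ge\psi(i-1,j-1)=k+1$. If $j'>j$, they give $\psi(i',j'-1)\ge\psi(i,j)=k+1$. Both contradict $\psi(i',j'-1)=k$.
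\end{proof}

The set of good matches is periodic in both coordinates. Let $\Gamma$ be the number of good matches in $[1,M]\times[1,N]$.

\begin{lemma}\label{cost}
If $a,b$ are admissible, then
$$\Gamma\le aM(N-F)+bN(M-G).$$
\end{lemma}
\begin{proof}
Let $r\ge1$ be an integer, and consider the $r^2\Gamma$ good matches in $[1,rM]\times[1,rN]$. Their levels lie in $[\psi(rM,0),\psi(0,rN))$. By \eqref{period}, at most $r(M+N)$ levels occur.

Fix such a level $k$. By Lemma~\ref{chain}, its matches increase strictly in both coordinates, from a first one $(i_1,j_1)$ to a last one $(i_2,j_2)$. Consider the integer intervals $I_k:=[i_1,i_2]$ and $J_k:=[j_1,j_2]$. By \eqref{admissible}, the number of matches of level $k$ is at most $a|I_k|+b|J_k|+C_0$.

If $i\in I_k$, then
$$\psi(i,0)\le\psi(i_1,j_1-1)=k<\psi(i_2,j_2)\le\psi(i,rN).$$
So, by \eqref{period}, a given $i$ belongs to at most $r(N-F)$ of the intervals $I_k$. Hence $\sum_k|I_k|\le r^2M(N-F)$. Similarly, if $j\in J_k$, then
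$$\psi(rM,j-1)\le\psi(i_2,j_2-1)=k<\psi(i_1-1,j_1-1)\le\psi(0,j-1),$$
and hence $\sum_k|J_k|\le r^2N(M-G)$. Summing over the levels,
$$r^2\Gamma\le r^2aM(N-F)+r^2bN(M-G)+C_0\,r(M+N).$$
Divide by $r^2$ and let $r\to\infty$.
\end{proof}

In the next two lemmas, assume that $u_1\ldots u_M$ is a concatenation of $m$ constant blocks.

\begin{lemma}\label{bad}
There are at most $FG+mF$ bad matches in $[1,M]\times[1,N]$.
\end{lemma}
\begin{proof}
For $0\le\xi<h$, let $U_\xi$ be the number of steps from $\xi$ to $\xi+1$ made by $X$ in one period. Since the walk returns to its starting point, $U_\xi$ is also its number of steps from $\xi+1$ to $\xi$. Define $V_\eta$, $0\le\eta<h$, in the same way for $Y$. Then $\sum_\xi U_\xi=G$ and $\sum_\eta V_\eta=F$. Moreover, $U_\xi\le m$, because $X$ is monotone along each constant block.

A match of two ones is bad exactly when $X_i+Y_{j-1}\le h-1$. This forces both values to be less than $h$. So the walks step up, from $\xi$ to $\xi+1$ and from $\eta$ to $\eta+1$, with $\xi+\eta\le h-1$.

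A match of two zeros is bad exactly when $X_i+Y_{j-1}\ge h+1$. This forces both values to be positive. So the walks step down, from $\xi+1$ to $\xi$ and from $\eta+1$ to $\eta$, with $\xi+\eta\ge h-1$.

The number of bad matches is therefore
$$\sum_{\xi+\eta\le h-1}U_\xi V_\eta+\sum_{\xi+\eta\ge h-1}U_\xi V_\eta
=FG+\sum_{\xi+\eta=h-1}U_\xi V_\eta\le FG+mF.$$
\end{proof}

\begin{lemma}\label{tuning}
If $0\le a\le\min(p_0,p_1)$, then $h$ can be chosen so that $|G-aM|\le m$.
\end{lemma}
\begin{proof}
Let two walks with the same $h$ read the same letters from different starting values. Whenever exactly one of them moves, their distance drops by one, and otherwise it is unchanged. So their total numbers of rises differ by at most $h$. It follows that $G=G(h)$ is the long-run average number of rises per period, from any starting value.

Now let two walks, with upper barriers $h$ and $h+1$, start from $0$ and read the same letters. By induction, their values $z$ and $z'$ always satisfy $z'-z\in\{0,1\}$. Along a block of $\ell$ ones entered at $z$ and $z'$, they rise $\min(\ell,h-z)$ and $\min(\ell,h+1-z')$ times respectively. The second number exceeds the first by $0$ or $1$. Hence
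$$0\le G(h+1)-G(h)\le m.$$

Clearly $G(0)=0$. If $h>M$, the periodic walk $X$ cannot visit both $0$ and $h$. Then either every one makes it step up, or every zero makes it step down. It makes $G(h)$ steps of each kind per period, so $G(h)\ge M\min(p_0,p_1)\ge aM$. The smallest $h$ with $G(h)\ge aM$ thus has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prices}]
Let the given sequences have periods $m$ and $m'$. To make the term $mF$ in Lemma~\ref{bad} negligible, stretch both sequences by repeating every letter $t$ times.

The prices remain admissible. Indeed, take a common subsequence of factors $x'$ and $y'$ of the stretched sequences, and keep its pairs numbered $1,t+1,2t+1,\ldots$ In each sequence, the kept letters come from distinct original letters. They thus give a common subsequence of original factors of lengths at most $|x'|/t+2$ and $|y'|/t+2$. Hence
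$$|LCS(x',y')|\le a|x'|+b|y'|+t(2a+2b+C_0).$$

Apply the lemmas to the stretched sequences, with $M=tm$, $N=tm'$, and $h$ given by Lemma~\ref{tuning}. Let $g:=G/M$ and $f:=F/N$, so that $|g-a|\le1/t$ and $0\le f\le1$. There are $MN(p_0q_0+p_1q_1)$ matches in $[1,M]\times[1,N]$. By Lemmas~\ref{cost} and~\ref{bad},
\begin{align*}
p_0q_0+p_1q_1&\le a(1-f)+b(1-g)+fg+\frac1t\\
&=a+b-ab+(g-a)(f-b)+\frac1t\\
&\le a+b-ab+\frac{2+b}{t}.
\end{align*}
Let $t\to\infty$, and subtract both sides from $1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{anti}]
Let $w\in\mathcal W(n,p)$, extended periodically to $\Z$. Put $u_i:=w_i$ and $v_j:=1-w_{-j}$. Consider a common subsequence of finite factors $x$ of $u$ and $y$ of $v$, and group its matches $(i,j)$ according to the value of $\lfloor(i+j)/n\rfloor$. There are at most $(|x|+|y|)/n+2$ groups.

Let $(i_1,j_1),\ldots,(i_r,j_r)$ be, in increasing order, the matches with $kn\le i+j<(k+1)n$. Then
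\begin{equation}\label{nested}
kn-j_r<\cdots<kn-j_1\le i_1<\cdots<i_r<(kn-j_r)+n.
\end{equation}
So the positions $kn-j_s$ and $i_s$, $1\le s\le r$, lie in one rotation of $w$. The letters at $kn-j_s$ and $i_s$ differ for every $s$, and in particular $kn-j_1\ne i_1$. These positions thus carry an antipalindrome of length $2r$, and $r\le LA(w)/2$.

Consequently, the prices $a=b=LA(w)/(2n)$ are admissible. An antipalindrome has equally many zeros and ones, so $a\le\min(p,1-p)$. Since $q_c=p_{1-c}$, Theorem~\ref{prices} gives $(1-a)^2\le p^2+(1-p)^2$. This says that $LA(w)\ge\alpha(p)n$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{pal}]
A constant word is a palindrome, so we may assume that $1/3\le p\le2/3$. Repeat the previous argument with $v_j:=w_{-j}$. The positions in \eqref{nested} now carry a palindrome of length $2r$ or $2r-1$. Hence the prices $a=b=(LP(w)+1)/(2n)$ are admissible.

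If $a\le\min(p,1-p)$, Theorem~\ref{prices} gives $1-a\le\sqrt{2p(1-p)}$. Otherwise,
$$1-a<\max(p,1-p)\le\sqrt{2p(1-p)},$$
because $\max(p,1-p)\le2\min(p,1-p)$. In both cases, $LP(w)+1\ge\beta(p)n$.
\end{proof}

\subsection{Proofs For the Upper Bounds}\label{upper}
The cases $p=0$ and $p=1$ are trivial, so let $0<p<1$, $p_1:=p$ and $p_0:=1-p$. We treat the two theorems together.
\begin{itemize}
\item For antipalindromes, $y^*$ is the complement of the reversal of $y$, while $q_c:=p_{1-c}$ and $\rho:=\alpha(p)/2$.
\item For palindromes, $y^*$ is the reversal of $y$, while $q_c:=p_c$ and $\rho:=\beta(p)/2$.
\end{itemize}
The first lemma is a deterministic form of the long block accounting of \cite{AHM}.

\begin{lemma}\label{block}
Let $\theta_0,\theta_1,a,b_0,b_1\in[0,1]$ satisfy $a\ge\theta_c(1-b_c)$ for $c=0,1$, and let $D\ge0$. Assume that $N_c(x')\le\theta_c|x'|+D$ for $c=0,1$ and every factor $x'$ of $x$. If $y$ is a concatenation of $r$ constant blocks, then
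$$|LCS(x,y)|\le a|x|+b_0N_0(y)+b_1N_1(y)+rD.$$
\end{lemma}
\begin{proof}
An optimal alignment aligns the $r$ blocks with disjoint factors of $x$. If a block of $\ell$ letters $c$ is aligned with $x'$, its number of aligned pairs is at most
$$\min(\ell,N_c(x'))\le b_c\ell+(1-b_c)(\theta_c|x'|+D)\le b_c\ell+a|x'|+D.$$
Sum over the blocks.
\end{proof}

Next, we choose the frequencies and the prices for two types of zones, indexed by a superscript $e\in\{0,1\}$.

\begin{lemma}\label{parameters}
There are numbers $\lambda,\theta^e_c,a^e,b^e_c\in[0,1]$, where $c,e\in\{0,1\}$, such that
\begin{equation}\label{zone}
\theta^e_0+\theta^e_1=1,\qquad a^e\ge\theta^e_c(1-b^e_c),\qquad q_0b^e_0+q_1b^e_1=\rho,
\end{equation}
and
\begin{equation}\label{mean}
(1-\lambda)\theta^0_1+\lambda\theta^1_1=p,\qquad (1-\lambda)a^0+\lambda a^1=\rho.
\end{equation}
\end{lemma}
\begin{proof}
Consider first palindromes with $p>2/3$, so that $\rho=p/2\ge p_0$. For both values of $e$, take $\theta^e_c=p_c$, $a^e=\rho$, $b^e_0=0$ and $b^e_1=1/2$, with any $\lambda$. The case $p<1/3$ is symmetric.

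In all the remaining cases,
\begin{equation}\label{rho}
(1-\rho)^2=p_0q_1+p_1q_0,\qquad 0<\rho\le\min(p_0,p_1)=\min(q_0,q_1).
\end{equation}
Here the inequalities hold because $\max(p_0,p_1)^2\le p_0q_1+p_1q_0<1$. Let
$$\theta^e_e:=\frac{q_e}{2q_e-\rho},\qquad \theta^e_{1-e}=a^e:=\frac{q_e-\rho}{2q_e-\rho},\qquad b^e_e:=\frac{\rho}{q_e},\qquad b^e_{1-e}:=0.$$
These numbers lie in $[0,1]$ and satisfy \eqref{zone}, with equality throughout.

The identity in \eqref{rho} can be rewritten as $\sum_c(p_c-\rho)(q_c-\rho)=\rho^2$. Both terms are non-negative, so each is at most $\rho^2$. This gives
$$p_e(q_e-\rho)\le\rho q_e\le(1-p_e)q_e,$$
and so $p_e\le\theta^e_e$. Hence $\theta^0_1\le p\le\theta^1_1$, and some $\lambda\in[0,1]$ satisfies the first equation in \eqref{mean}.

Finally, $\theta^e_{1-e}\,q_e=\theta^e_e(q_e-\rho)$, and therefore
$$\theta^e_0q_1+\theta^e_1q_0=\theta^e_e(1-\rho)=(1-a^e)(1-\rho).$$
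Average over $e=0,1$ with weights $1-\lambda$ and $\lambda$. By \eqref{rho}, the left side becomes $(1-\rho)^2$, which gives the second equation in \eqref{mean}.
\end{proof}

To turn frequencies into words, we use rounding. Let $\theta(1),\theta(2),\ldots$ be a sequence in $[0,1]$ which takes a constant value $\tau_r$ on each interval $((r-1)\ell,r\ell]$. Its {\it $\ell$-rounding} is the binary sequence which, on that interval, equals
$$\lfloor\tau_1+\cdots+\tau_r\rfloor-\lfloor\tau_1+\cdots+\tau_{r-1}\rfloor.$$
The partial sums of $\theta$, minus those of its rounding, lie in $[0,\ell)$ at multiples of $\ell$ and are affine in between. So the sums of the two sequences over any interval differ by at most $\ell$.

Fix an integer $K\ge2$. For $1\le s\le K$, let
$$\ell_s:=K^s,\qquad Z_s:=K^{2K+1-s}.$$
Every $\ell_s$ divides every $Z_{s'}$. Let $e_s(1),e_s(2),\ldots$ be the $Z_s$-rounding of the constant sequence $\lambda$.

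{\bf Let $W_s$ be the $\ell_s$-rounding of the sequence $i\mapsto\theta_1^{e_s(i)}$.} The intervals $((r-1)Z_s,rZ_s]$ are the {\it zones} of $W_s$, and the value of $e_s$ on a zone is its {\it type}. Let $x$ be a factor of $W_s$ occupying an interval $I$. By the rounding property and \eqref{mean},
\begin{align}
&\big|N_c(x)-\theta^e_c|x|\big|\le\ell_s\quad\mbox{if $I$ lies in a zone of type $e$},\label{local}\\
&\big|N_c(x)-p_c|x|\big|\le \ell_s+Z_s\le 2Z_s,\label{global}\\
&\sum_{i\in I}a^{e_s(i)}\le\rho|x|+Z_s.\label{meanprice}
\end{align}

\begin{lemma}\label{two}
If $x$ is a factor of $W_s$ and $y$ is a factor of $W_{s'}$, with $s\ne s'$, then
$$|LCS(x,y^*)|\le\left(\rho+\frac6K\right)(|x|+|y|)+7K^{2K}.$$
\end{lemma}
\begin{proof}
Since $|LCS(x,y^*)|=|LCS(y,x^*)|$, we may assume that $s<s'$. Cut $x$ at the zone boundaries, into at most $|x|/Z_s+2$ parts. Cut $y^*$ into the corresponding parts of an optimal alignment.

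Let $x'$ be a part lying in a zone of type $e$, and let $y'$ be the part of $y^*$ aligned with it. The word $y'$ is a concatenation of at most $|y'|/\ell_{s'}+2$ constant blocks. By \eqref{global}, $N_c(y')\le q_c|y'|+2Z_{s'}$. So Lemma~\ref{block}, together with \eqref{zone} and \eqref{local}, gives
\begin{align*}
|LCS(x',y')|&\le a^e|x'|+\rho|y'|+4Z_{s'}+\ell_s\left(\frac{|y'|}{\ell_{s'}}+2\right)\\
&\le a^e|x'|+\left(\rho+\frac1K\right)|y'|+\frac{6Z_s}{K}.
\end{align*}
The second line uses $\ell_s\le\ell_{s'}/K$ and $\ell_s\le Z_{s'}\le Z_s/K$. Summing over the parts and using \eqref{meanprice},
$$|LCS(x,y^*)|\le\rho|x|+Z_s+\left(\rho+\frac1K\right)|y|+\frac{6|x|}K+\frac{12Z_s}K.$$
The result follows, since $K\ge2$ and $Z_s\le K^{2K}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{anti} and~\ref{pal}]
By enlarging $C$, we may assume that $n\ge64$. Let $K\ge2$ be the largest integer with $K^{2K+2}\le n$. Form a circular word $w$ of length $n$ by concatenating $K$ {\it pieces}, the $s$-th being a prefix of $W_s$ of length $\lfloor n/K\rfloor$ or $\lceil n/K\rceil$.

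Consider an antipalindromic, respectively palindromic, subsequence of a rotation of $w$. Pair its first letter with its last, its second with its next to last, and so on. At most one letter is left over. The boundaries of the pieces cut the rotation into at most $K+1$ arcs, which we number from left to right. Different arcs come from different pieces, except possibly the first and the last.

Group the pairs according to the arcs containing their two letters. Going from the outermost pair inwards, the difference of the two arc numbers drops at each change of group. So there are at most $K+1$ groups.

At most two groups have both letters of their pairs in the same piece: one in which the two arcs coincide, and one joining the first arc to the last. Together they contain at most $\lceil n/K\rceil$ pairs.

For each of the other groups, let $x$ and $y$ be the shortest factors containing its left letters and its right letters respectively. The group has at most $|LCS(x,y^*)|$ pairs, and Lemma~\ref{two} applies. As the pairs are nested, all these factors are disjoint, and their total length is at most $n$. The total number of pairs is thus at most
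$$\left\lceil\frac nK\right\rceil+\left(\rho+\frac6K\right)n+7(K+1)K^{2K}\le\rho n+\frac{22n}K.$$

It remains to obtain exactly $pn$ ones. By \eqref{global},
$$|N_1(w)-pn|\le2K^{2K+1}\le \frac{2n}K.$$
So changing at most $2n/K$ letters turns $w$ into a word of $\mathcal W(n,p)$. Each change raises $LA$ or $LP$ by at most two, as is seen by removing the changed letter and its partner from an optimal subsequence. For the resulting word, $LA$, respectively $LP$, is therefore at most
\begin{equation}\label{final}
2\rho n+\frac{44n}K+1+\frac{4n}K\le2\rho n+\frac{49n}K.
\end{equation}
Finally, $(K+1)^{2K+4}>n$ gives $1/K=O(\ln\ln n/\ln n)$. Since $2\rho$ equals $\alpha(p)$, respectively $\beta(p)$, both theorems follow.
\end{proof}

\end{document}
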